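\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Pd}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Classical solutions of convex elliptic branches]{On the sharp threshold for classical solutions to the Dirichlet problem for convex elliptic branches of nonhomogeneous equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirichlet problem for the perturbed Monge--Amp\`ere equation $\det(D^2u+M(x))=f(x)$ has a unique admissible viscosity solution when $M$ is continuous, while the classical theory asks for two derivatives of $M$. We locate the transition between the two theories. For $\sigma_k(D^2u+M)=f>0$ on a strictly $(k-1)$-convex domain, with $M,f\in C^{1,\alpha}$ and with boundary and boundary values of class $C^3$, the viscosity solution is classical for all such data if and only if $\alpha\geq 1-2/k$. At and above this exponent the solution is $C^{3,\alpha}$ in the interior and $C^2$ up to the boundary. Below it the solution is $C^{1,\alpha}$ and in general no better, and it can have an isolated singular point. The critical exponent is included, although the corresponding local statement is false by the examples of Pogorelov and Urbas. The interior part of the proof is a maximum principle for second differences of $\Theta$-harmonic functions, valid for convex elliptic maps $\Theta$ whose ellipticity degenerates at a polynomial rate. It shows that compact singular sets cannot occur for any nondegenerate G\aa rding--Dirichlet operator of degree $k$ when $\alpha\geq1-2/k$.
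\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the regularity of viscosity solutions of
\begin{equation}\label{eq}
\sigma_k(D^2u(x)+M(x))=f(x),\quad x\in\Omega,
\end{equation}
\begin{equation}\label{bc}
u(x)=\varphi(x),\quad x\in\partial\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is bounded, $2\le k\le N$, $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, $M$ is a field of symmetric matrices and $f$ is positive. The case $k=N$ is the perturbed Monge--Amp\`ere equation, which is the principal example in the theory of Cirant and Payne \cite{CP}. Building on Krylov \cite{Kr95} and Harvey and Lawson \cite{HL09}, they write a branch of an equation as an inclusion
\begin{equation}\label{incl}
D^2u(x)\in\partial\Theta(x),
\end{equation}
and they solve the Dirichlet problem on suitably convex domains whenever the \emph{elliptic map} $\Theta$ is uniformly continuous. For \eqref{eq} this requires only that $M$ and $f$ be continuous. The classical existence theory differentiates the equation twice, and so it requires two bounded derivatives of $M$. It is natural to ask how regular $\Theta$ must really be for the Perron solution to be a classical one.

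For uniformly elliptic convex equations, H\"older continuity in $x$ is enough. For \eqref{eq} the matrix $M$ is much more dangerous than the right hand side $f$. A small change in $f$ changes the operator by a small relative amount, whereas a small change in $M$ can push $D^2u+M$ out of the cone on which the operator is elliptic. Our main results, Theorems \ref{thm:main} and \ref{thm:sharp}, measure this effect exactly. Let $\Omega$ be strictly $(k-1)$-convex, let $\partial\Omega$ and $\varphi$ be of class $C^3$, and let $M,f\in C^{1,\alpha}(\Ob)$ with $0<\alpha<1$. Then
\begin{equation}\label{above}
\alpha\geq 1-\tfrac2k\quad\Longrightarrow\quad u\in C^{3,\alpha}_{\rm loc}(\Omega)\cap C^2(\Ob),
\end{equation}
\begin{equation}\label{below}
\alpha<1-\tfrac2k\quad\Longrightarrow\quad u\in C^{1,\alpha}(\Ob),\ \text{and the exponent $\alpha$ cannot be improved.}
\end{equation}
The guaranteed regularity therefore jumps by two derivatives at $\alpha=1-2/k$. In the examples behind \eqref{below}, $\Omega$ is a ball, $f\equiv1$, $\varphi\equiv0$, and $M$ and $u$ are smooth except at one point. In particular, no H\"older class larger than $C^{1,1}$ is sufficient for the perturbed Monge--Amp\`ere equation in all dimensions at once.

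We now describe the method. The interior argument is carried out for the inclusion \eqref{incl} and uses no symmetry. It rests on the two conditions of Definition \ref{def:CE}. The first says that the graph of $\Theta$ is convex up to an error of order $|x-y|^{1+\alpha}$. The second says that the ellipticity of $\Theta(x)$ at matrices of size $\Lambda$ is at least of order $\Lambda^{-p}$. Theorem \ref{thm:MP} shows that, when $\alpha\geq1-2/p$, a quadratic upper bound for second differences passes from the segments which meet $\partial\Omega$ to all segments. The proof compares second differences with the weight
\begin{equation}\label{weight0}
c\,r^{1+\alpha}\log\bigl(1+Lr^{1-\alpha}e^{-B|z|^2}\bigr),
\end{equation}
where $r$ is the length of the segment and $z$ is the intermediate point. On short segments the weight is almost quadratic, and ellipticity absorbs the variation of $\Theta$. On long segments the concavity of the weight in $z$ absorbs it. The two ranges overlap even when $\alpha=1-2/p$. The principal branch of a nondegenerate G\aa rding--Dirichlet operator of degree $k$ satisfies the second condition with $p=k$ (Proposition \ref{prop:G}). Hence its solutions have no compact singular sets (Theorem \ref{thm:compact}). This applies, for instance, to the complex Monge--Amp\`ere equation in $\mathbb C^n$, $n\geq3$, with a Hermitian background form of class $C^{1,1-2/n}$. To complete the proof of \eqref{above} we need a boundary estimate which does not differentiate $M$ twice. Theorem \ref{thm:bdy} provides one for $M\in C^1$. All of these arguments apply directly to the viscosity solution, and no continuity method is used.

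We end with some comparisons with earlier work. Classical and strong solutions of the perturbed Monge--Amp\`ere equation were studied by Caffarelli, Nirenberg and Spruck \cite[Section 8]{CNS84}, Krylov \cite{Kr87} and Li \cite{Li90}. The $k$-Hessian equation with $M=0$ was solved in \cite{CNS85}; see also Trudinger \cite{Tr95}. Jiang, Trudinger and Yang \cite{JTY1,JTY2} and Jiang and Trudinger \cite{JT} treat augmenting matrices which also depend on $Du$. Much has been done to lower the regularity of $f$. Global Schauder estimates are due to Trudinger and Wang \cite{TW} for $k=N$ and to Lyu \cite{Ly} for general $k$; see also \cite{JLLS} for Monge--Amp\`ere type equations. To our knowledge, in all of these works the augmenting matrix is either absent or has at least two bounded derivatives.

Three point functions were used by Ishii and Lions \cite{IL} to prove semiconcavity. Hung, Liu and Trudinger \cite{HLT} have recently developed a three point maximum principle which gives second derivative estimates for Dini continuous right hand sides. Our Lemma \ref{lem:three} should be regarded as a viscosity version of that principle for elliptic maps. What we add is its application to a rough branch, the weight \eqref{weight0}, the boundary estimate for rough $M$, and the matching examples.

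The number $1-2/k$ is familiar from a different question, namely how regular a \emph{solution} of an equation with smooth data must be in order to be smooth. The singular solutions of Pogorelov \cite{Po} and Urbas \cite{Ur} are exactly $C^{1,1-2/k}$, and Jin, Liu and Zhang \cite{JLZ} prove, for $M=0$, that any larger exponent implies regularity. Thus the critical exponent is singular for that local question, while it is regular in \eqref{above}. In particular, the critical case cannot be obtained by first proving $u\in C^{1,\alpha}$ and then applying a local theorem.

Our results are confined to convex branches, and we have not tried to optimize the assumption on $f$. For $k=2$ the borderline case of a Lipschitz matrix $M$ is not treated (see Remark \ref{rem:last}).

\section{Convex elliptic maps and their degeneracy}\label{sec:maps}

In this section we recall what is needed from \cite{CP} and introduce the two structure conditions. We denote by $\Ss(N)$ the symmetric $N\times N$ matrices, by $\Pd$ the nonnegative ones, by $\|A\|$ the operator norm and by $\lambda_N(A)$ the largest eigenvalue. Throughout, $\Omega$ is a bounded open set and $0<\alpha<1$.

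\subsection{Elliptic maps and viscosity solutions}

An \emph{elliptic map} assigns to each $x\in\Ob$ a closed, nonempty, proper subset $\Theta(x)$ of $\Ss(N)$ with $\Theta(x)+\Pd\subset\Theta(x)$. All of our elliptic maps will be \emph{uniformly continuous}: for each $\veps>0$ one has $\Theta(x)+\veps I\subset\Theta(y)$ as soon as $|x-y|$ is small enough.

\begin{defn}
A function $u\in C(\Omega)$ is \emph{$\Theta$-subharmonic} if $D^2\phi(x)\in\Theta(x)$ whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum at $x$. It is \emph{$\Theta$-superharmonic} if $D^2\phi(x)$ is not in the interior $\Theta(x)^\circ$ whenever $u-\phi$ has a local minimum at $x$. It is \emph{$\Theta$-harmonic} if it has both properties.
\end{defn}

By \cite[Section 2]{CP}, these notions agree with the ones defined there through duality. We will use the following results.

\begin{thm}[Cirant--Payne \cite{CP}]\label{thm:CP}
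Let $\Theta$ be a uniformly continuous elliptic map on $\Ob$.
\begin{itemize}
\item[(a)] If $u,v\in C(\Ob)$ are $\Theta$-subharmonic and $\Theta$-superharmonic respectively, and $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.
\item[(b)] If $\Omega$ is a $C^2$ domain whose boundary is strictly convex with respect to the asymptotic cones of $\Theta$ and of its dual, then each $\varphi\in C(\partial\Omega)$ has a unique $\Theta$-harmonic extension in $C(\Ob)$.
\end{itemize}
\end{thm}

\subsection{Structure conditions}

Given points $x,y$ and $t\in[0,1]$, we always write
\[
z=tx+(1-t)y,\qquad r=|x-y|,\qquad \vartheta=t(1-t),
\]
\[
[u](x,y,t)=tu(x)+(1-t)u(y)-u(z).
\]
If $u$ is $C^{1,\alpha}$ along the segment $[x,y]$, then $|[u]|\le C\vartheta r^{1+\alpha}$. If $u$ differs from an affine function by a function with Lipschitz constant $L$ on the segment, then
\begin{equation}\label{lipdiff}
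|[u](x,y,t)|\le 2L\vartheta r .
\end{equation}

\begin{defn}\label{def:CE}
Let $\Theta$ be an elliptic map.
\begin{itemize}
\item[(a)] $\Theta$ satisfies $(C_\alpha)$, with constant $K>0$, if for all $[x,y]\subset\Omega$ and $t\in[0,1]$
\[
t\,\Theta(x)+(1-t)\,\Theta(y)+K\vartheta r^{1+\alpha}I\subset\Theta(z).
\]
\item[(b)] $\Theta$ satisfies $(E_p)$, with constant $\kappa>0$, if for all $x\in\Omega$, $\Lambda\geq1$ and $P\in\Pd$
\[
A\in\Theta(x),\quad A\le\Lambda I\quad\Longrightarrow\quad A+P-\kappa\Lambda^{-p}\min\{\|P\|,\Lambda\}\,I\in\Theta(x).
\]
\end{itemize}
\end{defn}

Taking $x=y$ in $(C_\alpha)$ shows that each $\Theta(x)$ is convex. Condition $(E_p)$ becomes weaker as $p$ increases, and uniform ellipticity corresponds to $p=0$. Every elliptic map satisfies the implication in (b) with $\kappa=0$.

\section{Three point maxima and the maximum principle for second differences}\label{sec:three}

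In this section we prove the abstract form of the interior estimate. We first find an inequality which must hold at an interior maximum of a weighted second difference. We then choose a weight which violates it.

\subsection{The inequality at a maximum point}

A \emph{weight} will be a positive smooth function $\omega(z,r)$ on $\R^N\times(0,\infty)$ such that
\begin{equation}\label{weight}
0\le\omega_r\le\omega/r\quad\text{and}\quad\omega_{rr}\le0 .
\end{equation}

\begin{lem}\label{lem:three}
Let $\Theta$ satisfy $(C_\alpha)$ and $(E_p)$, where $\kappa=0$ is allowed. Let $u$ be $\Theta$-harmonic and let $\omega$ be a weight. Suppose that
\begin{equation}\label{Psi}
\Psi(x,y,t)=[u](x,y,t)-\vartheta\,r\,\omega(z,r)
\end{equation}
has a local maximum at a point with $[x,y]\subset\Omega$, $x\neq y$ and $0<t<1$. Then at that point, for each $\Lambda\geq\max\{1,\,2\omega/r+Kr^{1+\alpha}\}$,
\begin{equation}\label{key}
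2\kappa\Lambda^{-p}\Bigl(\frac\omega r-\omega_r-|D_z\omega|\Bigr)^{+}\le r\,\lambda_N(D_z^2\omega)+8Kr^{1+\alpha}.
\end{equation}
\end{lem}

\begin{proof}
\noindent{\bf Step 1:} \emph{Reduction to points of twice differentiability.}

Subtract from $\Psi$ the fourth power of the distance to the maximum point, so that the maximum is strict. Let $u^\veps$ and $u_\veps$ be the sup- and inf-convolutions of $u$ over a compact neighborhood of the segment. In $\Psi$, replace $u$ by $u^\veps$ at $x$ and $y$, and by $u_\veps$ at $z$. The resulting functions of $(x,y,t)$ are semiconvex near the maximum point and converge uniformly as $\veps\to0$. The three maps sending $(x,y,t)$ to $x$, $y$ and $z$ are submersions, so they pull null sets back to null sets.

Jensen's lemma and Alexandrov's theorem \cite[Appendix]{CIL} now give a sequence $\veps\to0$ and points converging to the maximum point, still denoted by $(x,y,t)$, with the following properties. The function $u^\veps$ is twice differentiable at $x$ and $y$, the function $u_\veps$ is twice differentiable at $z$, and
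\begin{equation}\label{touch}
tu^\veps(x)+(1-t)u^\veps(y)-u_\veps(z)\le\text{const}+\vartheta r\omega(z,r)+E(x,y,t)
\end{equation}
holds near the point, with equality at the point. Here $E$ is smooth, and its derivatives of order at most two at the point are $o(1)$ along the sequence.

A second order jet of a convolution is a jet of $u$ at a point whose distance is $O(\sqrt\veps)$. By the uniform continuity of $\Theta$, there are matrices
\[
X\in\Theta(x),\qquad Y\in\Theta(y),\qquad Z\notin\Theta(z)
\]
which differ by $o(1)I$ from $D^2u^\veps(x)$, $D^2u^\veps(y)$ and $D^2u_\veps(z)$. Exchanging $(x,t)$ with $(y,1-t)$ if necessary, we may assume that $t\le1/2$.

\medskip
\noindent{\bf Step 2:} \emph{With $e=(x-y)/r$ one has, up to errors $o(1)$,}
\begin{align}
tX+(1-t)Y-Z&\le\vartheta rD_z^2\omega,\label{v1}\\
(1-t)X+tY&\le(2\omega/r)\,I,\label{v2}\\
\langle(Z+\vartheta rD_z^2\omega)e,e\rangle&\geq2\omega/r-2|D_z\omega|,\label{v3}\\
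\langle Xe,e\rangle\le2\omega_r,\qquad\langle Ye,e\rangle&\le2\omega_r.\label{v4}
\end{align}

Translating the three points together in \eqref{touch} gives \eqref{v1}.

Next fix $z$ and $t$, and vary $h$ in $x=z+(1-t)h$, $y=z-th$. After division by $\vartheta$ we find that $(1-t)X+tY$ is at most the Hessian of $h\mapsto|h|\,\omega(z,|h|)$. The eigenvalues of this Hessian are $\omega/r+\omega_r$ and $2\omega_r+r\omega_{rr}$, so \eqref{weight} gives \eqref{v2}.

Now fix $x$ and $y$, and vary $b$ in $z=y+be$, $t=b/r$. Then \eqref{touch} says that $u_\veps(z)$ is touched from below by an affine function of $b$ minus $r^{-1}b(r-b)\,\omega(z,r)$. Differentiating twice in $b$ and using $|r-2b|\le r$ gives \eqref{v3}.

Finally fix $y$ and $z$, hence $b$, and vary $r$ in $x=y+re$, $t=b/r$. After division by $t$, \eqref{touch} says that $u^\veps(x)$ is touched from above by an affine function of $r$ plus $(r-b)\,\omega(z,r)$. Hence $\langle Xe,e\rangle\le2\omega_r+(r-b)\omega_{rr}\le2\omega_r$. The argument for $Y$ is the same.

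\medskip
\noindent{\bf Step 3:} \emph{Use of the structure conditions.}

Let $\tau=2(\omega/r-\omega_r-|D_z\omega|)^+$, so that $\tau\le\Lambda+o(1)$. By \eqref{v1}, \eqref{v3} and \eqref{v4}, for a suitable choice of the error term the matrix
\[
P=Z-tX-(1-t)Y+\vartheta rD_z^2\omega+o(1)I
\]
is nonnegative and satisfies $\|P\|\geq\tau-o(1)$. Put $z'=(1-t)x+ty$. By $(C_\alpha)$ and \eqref{v2},
\[
A=(1-t)X+tY+K\vartheta r^{1+\alpha}I\in\Theta(z'),\qquad A\le(\Lambda+o(1))I .
\]
Hence $(E_p)$ gives $A+P-(\kappa\Lambda^{-p}\tau-o(1))I\in\Theta(z')$.

With $s=t/(1-t)\le1$ we have $z=sz'+(1-s)y$. Apply $(C_\alpha)$ to this convex combination, using $Y\in\Theta(y)$. Since $sP\le P$ and
\[
sA+(1-s)Y\le tX+(1-t)Y+sKr^{1+\alpha}I,
\]
we obtain
\[
Z+\vartheta rD_z^2\omega+\bigl(2sKr^{1+\alpha}-s\kappa\Lambda^{-p}\tau+o(1)\bigr)I\in\Theta(z).
\]
As $Z\notin\Theta(z)$, the matrix added to $Z$ has a positive eigenvalue. Divide by $\vartheta$, note that $s/\vartheta=(1-t)^{-2}\in[1,4]$, and pass to the limit. This gives \eqref{key}.
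\end{proof}

\subsection{The maximum principle}

\begin{thm}\label{thm:MP}
Let $\Theta$ satisfy $(C_\alpha)$ and let $u\in C(\Ob)$ be $\Theta$-harmonic. Assume that
\begin{equation}\label{bdyhyp}
[u](x,y,t)\le C_0\vartheta r^2\quad\text{whenever $[x,y]\subset\Ob$ meets $\partial\Omega$.}
\end{equation}
\begin{itemize}
\item[(a)] One has $[u]\le C\vartheta r^{1+\alpha}$ for all $[x,y]\subset\Ob$.
\item[(b)] If $\Theta$ also satisfies $(E_p)$ with $p\le2/(1-\alpha)$, then $[u]\le C\vartheta r^2$ for all $[x,y]\subset\Ob$.
\end{itemize}
The constant $C$ depends only on $C_0$, $K$, $\alpha$, the diameter of $\Omega$ and, in \emph{(b)}, on $\kappa$.
\end{thm}

\begin{proof}
Assume that $\Omega\subset B_R(0)$, so that $r\le2R$. We will choose bounded weights satisfying $\omega\geq C_0r$ for $|z|\le R$ and $r\le2R$. The function $\Psi$ in \eqref{Psi} is then continuous on the compact set of triples with $[x,y]\subset\Ob$. It is nonpositive if $x=y$, if $t\in\{0,1\}$, or if the segment meets $\partial\Omega$. So either $\Psi\le0$ everywhere, or \eqref{key} holds at some point.

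For (a), take $\omega=Lr^\alpha(2R^2-|z|^2)$ with $L>4K$ large. The right side of \eqref{key} is $(8K-2L)r^{1+\alpha}<0$. Hence $\Psi\le0$.

For (b), put $\gamma=1-\alpha$. We may assume that $p=2/\gamma$, so that
\begin{equation}\label{critical}
p>2\quad\text{and}\quad\gamma(p-1)=1+\alpha .
\end{equation}
For constants $c\in(0,1]$ and $L>0$, to be chosen in this order, define
\[
B=\frac{4K}{c},\qquad w=Lr^\gamma e^{-B|z|^2},\qquad\ell=\log(1+w),\qquad v=\frac{w}{1+w},\qquad\omega=c\,r^\alpha\ell .
\]
Since $\omega\le cLr$, it is enough to prove that $\Psi\le0$.

\medskip
\noindent{\bf Step 1:} \emph{Properties of the weight and choice of $L$.}

One has
\[
\omega=cLe^{-B|z|^2}\int_0^1\frac{r\,d\theta}{1+\theta w},\qquad\frac{\partial}{\partial r}\,\frac{r}{1+\theta w}=\frac{1+\alpha\theta w}{(1+\theta w)^2}.
\]
The last expression is positive and decreasing in $r$, so \eqref{weight} holds. In particular $\omega/r=cr^{-\gamma}\ell$ is nonincreasing in $r$. Hence, for $|z|\le R$ and $r\le2R$,
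\[
r^{-\gamma}\ell\geq(2R)^{-\gamma}\log\bigl(1+L(2R)^\gamma e^{-BR^2}\bigr).
\]
Given $c$, we can therefore take $L$ so large that on this set
\begin{equation}\label{L}
\omega/r\geq\max\{1,\,C_0,\,K(2R)^{1+\alpha}\}\quad\text{and}\quad\gamma\ell\geq8BRr .
\end{equation}
Then $\Lambda=3\omega/r=3cr^{-\gamma}\ell$ is admissible in Lemma \ref{lem:three}.

\medskip
\noindent{\bf Step 2:} \emph{The two sides of \eqref{key}.}

Since $\ell=-\log(1-v)\geq2v/(2-v)$, we have $\ell-v\geq v\ell/2$. Also $|D_z\omega|\le2cBRr^\alpha v$. By \eqref{L},
\[
\frac\omega r-\omega_r-|D_z\omega|\geq cr^{-\gamma}\bigl(\gamma(\ell-v)-2BRrv\bigr)\geq\frac\gamma4\,cr^{-\gamma}v\ell .
\]
By \eqref{critical}, the left side of \eqref{key} is thus at least
\begin{equation}\label{lhs}
\kappa'c^{1-p}\,v\,\ell^{1-p}\,r^{1+\alpha},\qquad\kappa'=\tfrac12\kappa\gamma\,3^{-p}.
\end{equation}
On the other hand $D_z^2\ell=-2BvI+4B^2v(1-v)\,z\otimes z$. As $cB=4K$, the right side of \eqref{key} is at most
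\begin{equation}\label{rhs}
\bigl(-8Kv+64K^2R^2c^{-1}v(1-v)+8K\bigr)r^{1+\alpha}\le(8K+64K^2R^2)\,c^{-1}(1-v)\,r^{1+\alpha}.
\end{equation}

\medskip
\noindent{\bf Step 3:} \emph{Choice of $c$.}

Since $(1-v)/v=1/(e^\ell-1)$, the inequalities \eqref{key}, \eqref{lhs} and \eqref{rhs} would give
\[
\kappa'c^{2-p}\le(8K+64K^2R^2)\,\sup_{\ell>0}\frac{\ell^{p-1}}{e^\ell-1}.
\]
As $p>2$, the supremum is finite and the inequality is false for small $c$. With such a $c$ we conclude that $\Psi\le0$.
\end{proof}

\section{Branches of G\aa rding operators and interior regularity}\label{sec:G}

In this section we verify the structure conditions for polynomial operators, and we convert the bounds of Theorem \ref{thm:MP} into regularity.

Let $\g$ be a homogeneous polynomial of degree $k\geq2$ on $\Ss(N)$, with $\g(I)>0$, such that $s\mapsto\g(sI-A)$ has only real roots for each $A$. These roots are the \emph{G\aa rding eigenvalues} of $A$. Their sum is $\tr(a_0A)$ for a fixed $a_0\in\Ss(N)$. Let $\Gamma$ be the set where all of them are positive. We call $\g$ a \emph{nondegenerate G\aa rding--Dirichlet operator} if $\Pd\subset\overline\Gamma$ and $a_0$ is positive definite. The real and complex $k$-Hessian operators are examples, as are the products of all sums of a fixed number of distinct eigenvalues.

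We will use the following facts from G\aa rding's theory \cite{Ga,HL13}. The set $\Gamma$ is an open convex cone. The function $G=\g^{1/k}$ vanishes on $\partial\Gamma$ and is concave on $\overline\Gamma$, so that
\begin{equation}\label{super}
G(W_1+W_2)\geq G(W_1)+G(W_2),\qquad W_1,W_2\in\overline\Gamma .
\end{equation}
If $W\in\Gamma$ and $P\in\overline\Gamma$, then the roots $\mu_1\le\dots\le\mu_k$ of $s\mapsto\g(sW-P)$ are real and nonnegative, and $\mu_kW-P\in\overline\Gamma$.

Let $M$ and $f>0$ be continuous on $\Ob$. An \emph{admissible viscosity solution} of
\begin{equation}\label{geq}
\g(D^2u+M(x))=f(x)
\end{equation}
is a $\Theta$-harmonic function for
\begin{equation}\label{Theta}
\Theta(x)=\{A\in\Ss(N):\ A+M(x)\in\Gamma,\ \ \g(A+M(x))\geq f(x)\}.
\end{equation}
By \eqref{super}, this is a uniformly continuous elliptic map.

\begin{prop}\label{prop:G}
The map \eqref{Theta} satisfies $(E_k)$. If $M,f\in C^{1,\alpha}(\Ob)$, it also satisfies $(C_\alpha)$.
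\end{prop}

\begin{proof}
The second differences of $M$ and $f^{1/k}$ are $O(\vartheta r^{1+\alpha})$, so $(C_\alpha)$ follows from \eqref{super}.

For $(E_k)$ we may assume that $\|P\|\le\Lambda$. Let $W=A+M(x)$. Then $W\le C\Lambda I$, so the G\aa rding eigenvalues of $W$ lie in $(0,C\Lambda]$. Their product is at least $f(x)/\g(I)$. Hence the smallest one, $\mu$, satisfies
\[
\mu\geq c\Lambda^{1-k}\quad\text{and}\quad W-\mu I\in\overline\Gamma .
\]
Let $\mu_1,\dots,\mu_k$ be the roots associated with $W$ and $P$. From $\mu_kW-P\in\overline\Gamma$ we get
\begin{equation}\label{muk}
\mu_k\geq\frac{\tr(a_0P)}{\tr(a_0W)}\geq c\,\frac{\|P\|}{\Lambda}.
\end{equation}
Since $\g(W+P)=\g(W)\prod_j(1+\mu_j)$, it follows that $G(W+P)\geq(1+2\theta)G(W)$ with $\theta=c'\|P\|/\Lambda\le1/2$. Now
\[
W+P-\theta\mu I=(1-\theta)(W+P)+\theta(W-\mu I+P).
\]
By \eqref{super}, this matrix lies in $\Gamma$, and $G$ takes there a value at least $(1-\theta)(1+2\theta)G(W)\geq G(W)$. As $\theta\mu\geq\kappa\Lambda^{-k}\|P\|$ for some $\kappa>0$, this proves $(E_k)$.
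\end{proof}

The next lemma is standard.

\begin{lem}\label{lem:upgrade}
Let $u$ be an admissible viscosity solution of \eqref{geq} with $M,f\in C^{1,\alpha}(\Ob)$. Suppose that $[u]\le C\vartheta r^{1+\beta}$ on all segments in $\Omega$, where $0<\beta\le1$.
\begin{itemize}
\item[(a)] One has $u\in C^1(\Omega)$ and $|Du(x)-Du(y)|\le C'|x-y|^\beta$ for $|x-y|\le c\operatorname{dist}(x,\partial\Omega)$.
\item[(b)] If $\beta=1$, then $u\in C^{3,\alpha}_{\rm loc}(\Omega)$. If in addition $u\in C^{1,1}(\Ob)$, and $\partial\Omega$ and $u|_{\partial\Omega}$ are $C^3$, then $u\in C^{2,\beta'}(\Ob)$ for some $\beta'>0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\tr(a_0D^2u)\geq-C$ in the viscosity sense. For (a) we may take $a_0=I$ after a linear change of variables. By semiconcavity \cite[Section 3.3]{CS}, at each $x_0$ there is an affine function $\pi$ with $\pi(x_0)=u(x_0)$ such that $g=\pi+Cr^{1+\beta}-u$ is nonnegative on every ball $B_r(x_0)\subset\Omega$. By the mean value inequality, the average of $g$ over this ball is $O(r^{1+\beta})$. For $x\in B_{r/2}(x_0)$, average the inequality
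\[
2g(x)\le g(x+h)+g(x-h)+Cr^{1+\beta}
\]
over $|h|<r/2$. This gives $|u-\pi|\le Cr^{1+\beta}$ on $B_{r/2}(x_0)$, which implies (a).

For (b), work on an open set where $D^2u$ is bounded. At almost every point $D^2u+M$ satisfies the equation and lies in a fixed compact set $\mathcal K\subset\Gamma$. By \eqref{muk}, $DG$ is positive definite on $\Gamma$. So
\[
\widehat G(A)=\min_{W\in\mathcal K}\tr(DG(W)A)
\]
is concave and uniformly elliptic on $\Ss(N)$, and it equals $G$ on $\mathcal K$. Thus $u$ is a strong solution, hence a viscosity solution, of $\widehat G(D^2u+M)=f^{1/k}$. Interior and global $C^{2,\beta'}$ regularity follow from the Schauder theory for uniformly elliptic Bellman equations with H\"older coefficients (\cite[Chapters 6 and 8]{CC} and \cite{Sa}). The linear Schauder estimates, applied twice to difference quotients, then give $u\in C^{3,\alpha}_{\rm loc}$.
\end{proof}

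\begin{thm}\label{thm:compact}
Let $\g$ be a nondegenerate G\aa rding--Dirichlet operator of degree $k$. Let $M$ and $f>0$ be locally $C^{1,\alpha}$ on an open set $U$, with $\alpha\geq1-2/k$. If an admissible viscosity solution $u$ of \eqref{geq} in $U$ is $C^2$ outside a compact subset of $U$, then $u\in C^{3,\alpha}_{\rm loc}(U)$.
\end{thm}

\begin{proof}
Take any open set $\Omega\Subset U$ which contains the compact set, and let $\Omega\subset B_R(0)$. For $C$ large and $|h|$ small, the function $u(x+h)+C|h|(|x|^2-R^2-1)$ is $\Theta$-subharmonic in $\Omega$ and is at most $u$ on $\partial\Omega$. By Theorem \ref{thm:CP}(a), $u$ is Lipschitz on $\Ob$.

Now \eqref{bdyhyp} holds. For short segments this is because $u$ is $C^2$ near $\partial\Omega$, and for the others it follows from \eqref{lipdiff}. Since $k\le2/(1-\alpha)$, we can apply Proposition \ref{prop:G}, Theorem \ref{thm:MP}(b) and Lemma \ref{lem:upgrade}.
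\end{proof}

\section{Boundary convexity and the gradient at the boundary}\label{sec:bdy}

In this section we establish \eqref{bdyhyp} for the problem \eqref{eq}--\eqref{bc}. From now on $\g=\sigma_k$, so that $\Gamma$ is the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

Given a unit vector $e$, let $W'$ denote the restriction of the quadratic form $W$ to $e^\perp$, and let $W_{ee}=\langle We,e\rangle$. We recall that $\sigma_j(W)-W_{ee}\,\sigma_{j-1}(W')$ does not depend on $W_{ee}$, and that
\begin{equation}\label{restrict}
W\in\Gamma_k\ \Longrightarrow\ W'\in\Gamma_{k-1}\ \text{ and }\ \sigma_k(W)\le W_{ee}\,\sigma_{k-1}(W')+C\sigma_{k-1}(W')^{\frac{k}{k-1}} .
\end{equation}
Indeed, averaging $W$ with its reflection in $e^\perp$ removes the mixed entries, and by concavity this does not decrease $\sigma_k$. The remaining term $\sigma_k(W')$ is bounded by Maclaurin's inequality.

A $C^2$ domain is \emph{strictly $(k-1)$-convex} if the second fundamental form of its boundary lies in $\Gamma_{k-1}$ at every point. Such a domain satisfies the hypothesis of Theorem \ref{thm:CP}(b), since the asymptotic cone of \eqref{Theta} is $\overline\Gamma_k$ and the dual cone contains it. It also has a defining function $\rho\in C^2(\Ob)$ with
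\begin{equation}\label{rho}
\rho<0\ \text{in }\Omega,\qquad\rho=0\ \text{on }\partial\Omega,\qquad D^2\rho-I\in\Gamma_k\ \text{on }\Ob ;
\end{equation}
see \cite{CNS85} or \cite[Theorem 5.12]{HL09}.

\subsection{An interior Lipschitz bound}

We need a form of the interior gradient estimate of Trudinger \cite{Tr97} and Chou and Wang \cite{CW} which tolerates a bounded perturbation of the Hessian. The proof combines the method of \cite{IL} with an inequality used in \cite{CW}.

\begin{lem}\label{lem:lip}
Let $v\in C(\overline B_1)$ with $|v|\le1$. Suppose that $D^2\phi+I\in\overline\Gamma_k$ at each local maximum of $v-\phi$, and that $D^2\phi-I\notin\Gamma_k$ at each local minimum, for all $\phi\in C^2$. Then $v$ is Lipschitz on $B_{1/2}$, with a constant depending only on $N$.
\end{lem}

\begin{proof}
Fix $x_0\in B_{1/2}$ and let $\mu=134N$. It suffices to show that
\[
v(x)-v(y)-4\mu\bigl(|x-y|-\tfrac14|x-y|^2\bigr)-32|x-x_0|^2\le0\quad\text{on }\overline B_1\times\overline B_1 .
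\]
A positive maximum would be attained at interior points $x\neq y$. Let $e=(x-y)/|x-y|$. The theorem on sums \cite[Theorem 3.2]{CIL} gives $X,Y,Z\in\Ss(N)$ with $X+65I\in\overline\Gamma_k$, $Y-I\notin\Gamma_k$, $Z_{ee}\le-\mu$ and
\[
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\le\langle Z(\xi-\zeta),\xi-\zeta\rangle,\qquad\xi,\zeta\in\R^N .
\]
Let $O=I-2e\otimes e$. The choices $\xi=\zeta$, $\xi=O\zeta$ and $(\xi,\zeta)=(e,0)$ give
\[
Y\geq\tfrac12(X+OXO)+2\mu\,e\otimes e\quad\text{and}\quad X_{ee}\le-\mu .
\]
Consider
\[
V_s=\tfrac12(X+OXO)+66I+s\bigl(e\otimes e-\tfrac1NI\bigr),\qquad0\le s\le\mu/2 .
\]
By convexity $V_0\in\Gamma_k$. The vector $e$ is an eigenvector of $V_s$ with nonpositive eigenvalue. So, as long as $V_s\in\Gamma_k$, we have $\sigma_{k-1}(V_s)\le\sigma_{k-1}(V_s')$ and
\[
\frac{d}{ds}\sigma_k(V_s)=\sigma_{k-1}(V_s')-\frac{N-k+1}{N}\,\sigma_{k-1}(V_s)\geq0 .
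\]
Hence $V_s$ cannot reach $\partial\Gamma_k$. But then $Y-I\geq V_{\mu/2}\in\Gamma_k$, a contradiction.
\end{proof}

\subsection{The boundary estimate}

\begin{thm}\label{thm:bdy}
Let $\Omega$ be a strictly $(k-1)$-convex domain of class $C^3$. Let $\varphi\in C^3(\Ob)$ and $M,f\in C^1(\Ob)$, with $f>0$ on $\Ob$. Then the admissible viscosity solution $u$ of \eqref{eq}--\eqref{bc} is Lipschitz. Moreover, there are a constant $C$ and vectors $\mathbf p(x_0)$, $x_0\in\partial\Omega$, such that
\begin{equation}\label{gradbdy}
|Du(x)-\mathbf p(x_0)|\le C|x-x_0|\quad\text{for a.e. }x\in\Omega\text{ and all }x_0\in\partial\Omega .
\end{equation}
In particular \eqref{bdyhyp} holds.
\end{thm}

\begin{proof}
Replacing $u$ by $u-\varphi$ and $M$ by $M+D^2\varphi$, we may assume that $\varphi=0$.

Let $d\in C^3(\R^N)$ be positive in $\Omega$, negative outside $\Ob$, and equal to the signed distance near $\partial\Omega$. For a small $d_0>0$, let $\Sigma$ be the closed collar of points of $\Ob$ at distance at most $d_0$ from $\partial\Omega$. On $\Sigma$ put $\nu=Dd$, and let $\bar x=x-d(x)\nu(x)$ be the nearest boundary point. Primes now denote restriction to $\nu(x)^\perp$. If $d_0$ is small, the form $\Pi=-(D^2d)'$ satisfies $\Pi-c_0I\in\Gamma_{k-1}$ on $\Sigma$ for some $c_0>0$.

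By \eqref{rho}, for large $C$ the function $C\rho$ is $\Theta$-subharmonic and $-C\rho$ is $\Theta$-superharmonic. Hence $|u|\le Cd$, and the slopes
\[
q(x_0,t)=t^{-1}u(x_0+t\nu(x_0)),\qquad x_0\in\partial\Omega,\quad0<t\le d_0,
\]
are bounded.

\medskip
\noindent{\bf Step 1:} \emph{There is a constant $C_1$ such that $|q(x_1,t)-q(x_0,t)|\le C_1|x_1-x_0|$ for all $x_0,x_1$ and $t$.}

This is a finite difference form of the tangential estimate of \cite{CNS85}. Let $h=|x_1-x_0|$. Choose an orthogonal matrix $O$ with $O\nu(x_0)=\nu(x_1)$ and $\|O-I\|\le Ch$, and put $\mathcal Rx=x_1+O(x-x_0)$. The function $d\circ\mathcal R-d$ vanishes at $x_0$ together with its gradient, and its Hessian is $O(h)$ on bounded sets. So it is $O(h|x-x_0|^2)$.

On the boundary of $D=\Omega\cap\mathcal R^{-1}\Omega$, one of $d$ and $d\circ\mathcal R$ vanishes. Therefore
\[
|u\circ\mathcal R-u|\le Ch|x-x_0|^2\quad\text{on }\partial D .
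\]
The function $u\circ\mathcal R$ solves \eqref{eq} with data $O^T(M\circ\mathcal R)O$ and $f\circ\mathcal R$, which differ from $M$ and $f$ by $O(h)$. By \eqref{super} and \eqref{rho},
\[
u\circ\mathcal R-Ch|x-x_0|^2+C'h\rho
\]
is $\Theta$-subharmonic in $D$ for large $C'$. By Theorem \ref{thm:CP}(a), it is at most $u$ in $D$. Evaluating at $x_0+t\nu(x_0)$, and then exchanging $x_0$ and $x_1$, proves the claim.

\medskip
The tangential part of $D^2(sd)+M$, for a constant slope $s$, is
\[
T(x,s)=M'(x)-s\,\Pi(x).
\]
Let $\mathcal A$ be the compact set of elements of norm one in the dual cone of $\Gamma_{k-1}\subset\Ss(N-1)$. In a local $C^2$ orthonormal frame of $\nu^\perp$,
\[
T(x,s)\in\Gamma_{k-1}\quad\Longleftrightarrow\quad s<s^*(x):=\min_{a\in\mathcal A}\frac{\tr(aM'(x))}{\tr(a\Pi(x))}.
\]

\medskip
\noindent{\bf Step 2:} \emph{There are $\eta,t_0>0$ such that $q(x_0,t)\le s^*(x_0)-\eta/2$ for all $x_0\in\partial\Omega$ and $t\le t_0$.}

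This step plays the role of the double normal estimate in \cite{CNS85,Tr95}. Locally, $s^*$ is the minimum of a family of functions which is compact in $C^1$. So $s^*$ is Lipschitz, and there are uniformly bounded vectors $\xi=\xi(x_0)$ with
\[
s^*(x)\le s^*(x_0)+\langle\xi,x-x_0\rangle+o(|x-x_0|),
\]
uniformly in $x_0$. Fix $\delta\in(0,1)$. For $b\geq1$ put $\eta=\delta^2/b$ and
\[
s(x)=s^*(x_0)-\eta+\langle\xi,x-x_0\rangle+b|x-x_0|^2 .
\]
Since $\delta|x-x_0|\le b|x-x_0|^2+\eta$, we have $s\geq s^*-2\eta$ on all of $\Sigma$ once $b$ is large, depending on $\delta$.

Let $\psi=sd+bd^2/c_0$ and $W=D^2\psi+M$. Direct calculation gives $W_{\nu\nu}\le Cb$ and
\[
T(x,s^*-2\eta)-W'=(s-s^*+2\eta)\,\Pi+\frac{2bd}{c_0}(\Pi-c_0I)\in\overline\Gamma_{k-1}.
\]
Suppose that $W\in\Gamma_k$ at some point of $\Sigma$. Then $W'\in\Gamma_{k-1}$, and since $\sigma_{k-1}(T(x,s^*))=0$,
\[
\sigma_{k-1}(W')\le\sigma_{k-1}(T(x,s^*-2\eta))\le C\eta .
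\]
By \eqref{restrict}, $\sigma_k(W)\le Cb\eta=C\delta^2$, where $C$ is independent of $\delta$ and $b$. Choose $\delta$ with $C\delta^2<\min f$. Then $D^2\psi(x)\notin\Theta(x)$ throughout $\Sigma$, so $u-\psi$ has no local maximum in the interior of $\Sigma$.

We have $u=\psi$ on $\partial\Omega$, and $u\le\psi$ on the inner boundary of $\Sigma$ if $b$ is large. Hence $u\le\psi$ on $\Sigma$. This gives $q(x_0,t)\le s^*(x_0)-\eta+Cbt$, and the claim follows.

\medskip
\noindent{\bf Step 3:} \emph{For small $t$, the oscillation of $q(x_0,\cdot)$ on $(0,t]$ is at most $Ct$.}

Let $\underline q$ and $\overline q$ be the infimum and supremum of $q(x_0,\cdot)$ on $(0,t]$. Let $H$ be a large constant, and put $\varrho=Ht$ and $C_2=C_1+2$. On
\[
D=\{x\in\Sigma:\ 0<d<t,\ |\bar x-x_0|<\varrho\}
\]
define
\[
\zeta=|\bar x-x_0|^2/\varrho,\qquad\chi=d\,(\varrho-C_2\zeta+Hd).
\]
Then $\chi=0$ on $\partial\Omega$. Moreover $\chi\le-C_1\varrho d$ where $|\bar x-x_0|=\varrho$, and $\chi\le2\varrho d$ where $d=t$. On the normal segment from $x_0$ we have $\chi\geq\varrho d$. Since $|D\zeta|\le C$ and $\|D^2\zeta\|\le C/\varrho$,
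\begin{equation}\label{chi}
D^2\chi=2H\,\nu\otimes\nu-C_2(\nu\otimes D\zeta+D\zeta\otimes\nu)+O(Ht+H^{-1}).
\end{equation}

Let $W=D^2(\underline q\,d+\chi)+M$. By Step 2, $-C\le\underline q\le s^*(x)-\eta/4$ on $D$ when $Ht$ is small. So $T(x,\underline q)$ lies in a fixed compact subset of $\Gamma_{k-1}$. By \eqref{chi}, the same is true of $W'$ when $Ht+H^{-1}$ is small. The mixed entries of $W$ are bounded and $W_{\nu\nu}\geq2H-C$. Hence $\sigma_j(W)\geq cH-C$ for $1\le j\le k$. We can therefore fix $H$ so that, for all small $t$,
\[
D^2(\underline q\,d+\chi)\in\Theta(x)^\circ\quad\text{and}\quad\tr\bigl(D^2(\overline q\,d-\chi)+M\bigr)<0\quad\text{in }D .
\]

Suppose that $q(x_0,t)\geq\underline q+C_2\varrho$. By Step 1 and the bounds on $\chi$, we have $\underline q\,d+\chi\le u$ on $\partial D$, and hence in $D$. On the normal segment this gives $q(x_0,\cdot)\geq\underline q+\varrho$ on $(0,t]$, which contradicts the definition of $\underline q$. In the same way, the upper barrier $\overline q\,d-\chi$ rules out $q(x_0,t)\le\overline q-C_2\varrho$. Hence $\overline q-\underline q\le2C_2Ht$.

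\medskip
\noindent{\bf Step 4:} \emph{Conclusion.}

By Steps 1 and 3, the limit $q(x_0)=\lim_{t\to0}q(x_0,t)$ exists and is Lipschitz, and $|u-q(\bar x)d|\le Cd^2$ near $\partial\Omega$. Put $\mathbf p=q\nu$, which is Lipschitz on $\partial\Omega$.

Let $x_1$ be a point with $t=d(x_1)$ small, and let $\pi(x)=\langle\mathbf p(\bar x_1),x-\bar x_1\rangle$. Then $|u-\pi|\le Ct^2$ on $B_t(x_1)$. Lemma \ref{lem:lip} applies to a fixed small multiple of $y\mapsto t^{-2}(u-\pi)(x_1+ty)$. It gives
\[
|Du-\mathbf p(\bar x_1)|\le Ct\quad\text{a.e. in }B_{t/2}(x_1).
\]
Away from the boundary, the same lemma bounds $Du$. These two bounds prove \eqref{gradbdy}.

Finally, suppose that a segment in $\Ob$ of length $r$ contains a point $x_0\in\partial\Omega$. By \eqref{gradbdy} and the regularity of $\partial\Omega$, the function $u-\langle\mathbf p(x_0),\cdot\rangle$ has Lipschitz constant $Cr$ on the segment. Then \eqref{lipdiff} gives \eqref{bdyhyp}.
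\end{proof}

\section{The Dirichlet problem for perturbed Hessian equations}\label{sec:main}

In this section we combine the interior and boundary estimates, and we show that the resulting exponent is optimal.

\subsection{Regularity of the Perron solution}

\begin{thm}\label{thm:main}
Let $2\le k\le N$ and $0<\alpha<1$. Let $\Omega\subset\R^N$ be a bounded, strictly $(k-1)$-convex domain of class $C^3$. Let $\varphi\in C^3(\Ob)$ and $M,f\in C^{1,\alpha}(\Ob)$, with $f>0$ on $\Ob$. Let $u\in C(\Ob)$ be the unique admissible viscosity solution of \eqref{eq}--\eqref{bc}.
\begin{itemize}
\item[(a)] For every $\alpha$, one has $u\in C^{1,\alpha}(\Ob)$.
\item[(b)] If $\alpha\geq1-2/k$, then $u$ is a classical solution. More precisely, $u\in C^{3,\alpha}_{\rm loc}(\Omega)\cap C^{2,\beta'}(\Ob)$ for some $\beta'>0$.
\end{itemize}
\end{thm}

\begin{proof}
Existence and uniqueness come from Theorem \ref{thm:CP}. Theorem \ref{thm:bdy} gives \eqref{bdyhyp}. By Proposition \ref{prop:G} and Theorem \ref{thm:MP}, $[u]\le C\vartheta r^{1+\beta}$, where $\beta=\alpha$ in case (a) and $\beta=1$ in case (b).

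Lemma \ref{lem:upgrade}(a) gives $|Du(x)-Du(y)|\le C|x-y|^\beta$ when $|x-y|\le c\operatorname{dist}(x,\partial\Omega)$. For the other pairs, the same bound follows from \eqref{gradbdy}, with $x_0$ a boundary point nearest to $x$. Hence $u\in C^{1,\beta}(\Ob)$. In case (b), Lemma \ref{lem:upgrade}(b) completes the proof.
\end{proof}

\subsection{Singular solutions below the threshold}

The solutions of Pogorelov and Urbas are singular along a subspace which reaches the boundary. We shrink this set to a point by a quasi-homogeneous ansatz, of the kind used by Wang \cite{Wa} for rough right hand sides, and we let $M$ absorb the resulting error.

\begin{thm}\label{thm:sharp}
Let $3\le k\le N$ and $0<\alpha<1-2/k$, and let $\alpha<\alpha'\le1$. There is a matrix field $M\in C^{1,\alpha}(\overline B_1)$, smooth away from the origin, such that the admissible viscosity solution of
\[
\sigma_k(D^2u+M)=1\ \text{ in }B_1,\qquad u=0\ \text{ on }\partial B_1
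\]
is smooth away from the origin and is not $C^{1,\alpha'}$ in any neighborhood of the origin.
\end{thm}

\begin{proof}
Choose $\beta$ with $\alpha<\beta<\min\{\alpha',1-2/k\}$, and an integer $m$ with $2/m\le\beta-\alpha$. Write $x=(x',x'')\in\R^{k-1}\times\R^{N-k+1}$ and put
\[
\varrho=\bigl(|x'|^2+|x''|^{2m}\bigr)^{1/2},\qquad U=\varrho^{1+\beta}.
\]
Since $U(x',0)=|x'|^{1+\beta}$, the function $U$ is not $C^{1,\alpha'}$ near the origin.

\medskip
\noindent{\bf Step 1:} \emph{The equation away from the origin.}

In block form,
\[
D^2U=\begin{pmatrix}H&J\\J^T&Q\end{pmatrix},\qquad H=(1+\beta)\varrho^{\beta-1}\Bigl(I-(1-\beta)\frac{x'\otimes x'}{\varrho^2}\Bigr)>0 .
\]
Let $S=Q-J^TH^{-1}J$. Let $E$ be the $(k-1)\times N$ matrix $(I,\,H^{-1}J)$, and let $E_0$ be $E$ with its last column removed. Define
\[
\mu=\frac{1}{\det H\,\det(E_0E_0^T)},\qquad M_0=\mu\,e_N\otimes e_N-\begin{pmatrix}0&0\\0&S\end{pmatrix}.
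\]
Then $W=D^2U+M_0=E^THE+\mu\,e_N\otimes e_N$ is nonnegative. Since $E^THE$ has rank $k-1$,
\[
\sigma_k(W)=\mu\,\sigma_{k-1}(E_0^THE_0)=\mu\det(HE_0E_0^T)=1 .
\]
So $W\in\Gamma_k$, and $U$ is a classical admissible solution for $x\neq0$.

\medskip
\noindent{\bf Step 2:} \emph{With $M_0(0)=0$, one has $M_0\in C^{1,\alpha}(\overline B_1)$.}

Say that a smooth function $g$ on $\overline B_1\setminus\{0\}$ has \emph{order} $a$ if $|D^jg|\le C\varrho^{a-j}$ for $j=0,1,2$. Orders add under products. Since $\varrho\le1$, a function which is smooth off the origin and homogeneous of degree $a$ under $(x',x'')\mapsto(sx',s^{1/m}x'')$ has order $a$.

Thus $S$ has order $1+\beta-2/m\geq1+\alpha$. The entries of $E$ have order $0$ and $\det(E_0E_0^T)\geq1$, so $1/\det(E_0E_0^T)$ has order $0$. Hence $\mu$ has order $(k-1)(1-\beta)$. This number is at least $1+\beta$ precisely because $\beta\le1-2/k$. So $M_0$ has order $1+\alpha$. In particular it is $C^1$, with $DM_0(0)=0$.

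Let $L$ be the Lipschitz constant of $\varrho$ on $\overline B_1$. If $2L|x-y|\le\varrho(x)$, then $\varrho\geq L|x-y|$ on $[x,y]$, and the bound on $D^2M_0$ gives $|DM_0(x)-DM_0(y)|\le C|x-y|^\alpha$. Otherwise $\varrho(x)$ and $\varrho(y)$ are at most $3L|x-y|$, and the bound on $DM_0$ gives the same inequality.

\medskip
\noindent{\bf Step 3:} \emph{The equation at the origin, and the boundary values.}

No $C^2$ function touches $U$ from above at the origin, since $U(x',0)=|x'|^{1+\beta}$. Suppose that $\phi$ touches $U$ from below there. As $U(0,x'')=o(|x''|^2)$, the form $D^2\phi(0)$ is nonpositive on a subspace of dimension $N-k+1$. By repeated use of \eqref{restrict}, a matrix in $\Gamma_k$ has positive trace on every such subspace. Hence $D^2\phi(0)+M_0(0)\notin\Gamma_k$. So $U$ is an admissible viscosity solution in all of $B_1$.

Finally, let $\varphi\in C^\infty(\overline B_1)$ agree with $U$ near $\partial B_1$. Then $u=U-\varphi$ and $M=M_0+D^2\varphi$ have the stated properties, and $u$ is the only solution by Theorem \ref{thm:CP}.
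\end{proof}

\begin{rem}\label{rem:last}
For $k=2$, Theorem \ref{thm:main}(b) applies to every $\alpha>0$. In the other direction, let $0<\beta<1$ and $m\geq2/\beta$. The construction above then gives a matrix $M_0$ of order $1-\beta$, hence of class $C^{0,1-\beta}$, with a solution which is not $C^2$. So for $k=2$ the transition occurs at one derivative of $M$, in agreement with the value $1-2/k=0$. The critical case itself is not covered, because Step 3 in the proof of Theorem \ref{thm:MP} uses $p>2$.
\end{rem}

\end{document}
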